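\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{leftmargin=*, topsep=3pt, itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\Delta}}

\begin{document}

\title{Simultaneously Approximating All Norms for\\ Correlation Clustering by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao, Li and Ye~\cite{CLY25} showed that every correlation clustering instance has a clustering, computable in polynomial time, whose disagreement vector is within a factor $63.3$ of optimal under all monotone symmetric norms at once. Their proof reduces the problem to top-$k$ norms, builds a fractional clustering, and rounds it.

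We give a one-page proof that needs none of these steps and lowers the factor to $9$. The algorithm is a local search on the total number of disagreements. Its analysis uses only averaging and the triangle inequality for symmetric differences.

A second short argument recovers and strengthens their approximation guarantees in the MPC (massively parallel computation) model: two steps of label propagation give factor $57$ in $O(1)$ rounds and nearly linear work.
\end{abstract}

\section{Introduction}

Correlation clustering, introduced by Bansal, Blum and Chawla~\cite{BBC04}, models the task of grouping objects from pairwise judgements of similarity. An instance is a graph $G=(V,E)$. The pairs in $E$ are called $+$edges and all other pairs are called $-$edges. A clustering is a partition of $V$. It disagrees with the $+$edges that it separates and with the $-$edges that it keeps together. Minimizing the number of disagreements is APX-hard~\cite{CGW05}, and many constant-factor approximations are known; see for example~\cite{BBC04,CGW05,ACN08,CLP24}.

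Puleo and Milenkovic~\cite{PM16} proposed to measure how the disagreements are spread over the vertices. Let $\cost_\calC(u)$ count the disagreements of a clustering $\calC$ at the vertex $u$. The objective is then a norm of the \emph{disagreement vector} $\cost_\calC$. For any fixed $\ell_p$-norm, Kalhan, Makarychev and Zhou~\cite{KMZ19} obtained ratio $5$ by rounding a convex relaxation. For the $\ell_\infty$-norm, combinatorial algorithms that compare neighborhoods have reached ratios $40$~\cite{DMN23}, $4$~\cite{HIA24} and $3$~\cite{CRS25}.

Davies, Moseley and Newman~\cite{DMN24} discovered that one clustering can be $O(1)$-approximate for all $\ell_p$-norms. Cao, Li and Ye~\cite{CLY25} extended this to all monotone symmetric norms, brought the ratio down to $63.3$, and gave parallel algorithms. Theirs is the simplest earlier proof that we know of. It passes to top-$k$ norms using~\cite{CS19}, defines a metric from a pruned copy of $G$, bounds the cost of this metric on five classes of edges, and applies the rounding theorem of~\cite{KMZ19}.

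\subsection{Our results}

We reprove the main results of~\cite{CLY25} by shorter arguments that also give smaller constants.

\begin{definition}
A clustering $\calA$ of $G$ is a \emph{simultaneous $\alpha$-approximation} if $f(\cost_\calA)\le\alpha\cdot f(\cost_\calC)$ for every clustering $\calC$ of $G$ and every monotone symmetric norm $f$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that finds a simultaneous $9$-approximation for every correlation clustering instance.
\end{theorem}

\paragraph{The MPC model.}
Let $n=|V|$ and $m=|E|$, where $E$ includes a self-loop at each vertex. As in~\cite{CLY25}, we work in the strictly sublinear regime. The edges are spread over machines with $O(n^\delta)$ words of memory each, for an arbitrarily small constant $\delta>0$. In one round, a machine computes locally and then sends and receives $O(n^\delta)$ words. When the algorithm stops, each machine must know the cluster labels of the endpoints of its edges. We write $\tilde O(\cdot)$ to suppress factors polylogarithmic in $n$.

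\begin{theorem}\label{thm:mpc}
In the strictly sublinear MPC regime, a simultaneous $57$-approximation can be found with high probability in $O(1)$ rounds, with $\tilde O(m)$ total memory and $\tilde O(m)$ total work.
\end{theorem}

These results compare with~\cite{CLY25} as follows, in the numbering of its arXiv version.
\begin{enumerate}
\item Theorem~\ref{thm:main} is their Theorem~1.2 with $9$ in place of $63.3$. Its proof invokes no outside result.
\item Theorem~\ref{thm:mpc} implies both their Theorem~1.3 (ratio $63.3+O(\epsilon)$, $O(\log^3 n)$ rounds, $\tilde O(m/\epsilon^6)$ memory and work) and their Theorem~1.5 (ratio $359+\epsilon$, $O(1)$ rounds, $\tilde O(m/\epsilon^2)$ memory and work). Its only outside tools are random projection, sorting and prefix sums.
\item No fractional clustering appears in either proof. We therefore neither use nor reprove their parallel rounding procedure (their Theorem~1.4).
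\end{enumerate}

\subsection{Overview of Techniques}

Both proofs go through one number $\sigma(u)$ per vertex. It is the average distance from the neighborhood of $u$ to the neighborhoods of its neighbors, with each distance capped at the degree of $u$. In any clustering, $\sigma(u)$ is at most twice the cost of $u$ plus the mean cost in the cluster of $u$. Taking means over clusters cannot increase a symmetric norm, so the norm of $\sigma$ is at most three times the optimum. This step is related to the bounds on $+$edges in~\cite{DMN23,DMN24,CLY25}. Like them and~\cite{CLM21,HIA24}, it rests on the fact that two vertices of one cluster must pay for the difference between their neighborhoods. It remains to find a clustering in which every vertex $u$ pays $O(\sigma(u))$.

\paragraph{Local Search.}
We minimize the \emph{total} number of disagreements using two kinds of moves. The first relocates one vertex, a classical heuristic~\cite{GMT07}. The second makes a set of vertices into a new cluster. This move, and the factor $2$ in its analysis, come from the $\ell_1$ algorithm of Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang~\cite{CLP24}. We allow only $n$ such sets, each a trimmed neighborhood in the spirit of~\cite{BBC04}.

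Our main observation is that the two moves together control every single vertex. The second forces the \emph{average} cost in the trimmed neighborhood of $u$ to be small. The first transfers this bound to $u$ itself, because $u$ is free to join the cluster of any neighbor.

\paragraph{Label Propagation in the MPC Model.}
Here we rank the vertices by $\sigma$, and each vertex looks within two hops for an early vertex whose neighborhood resembles its own. If $\sigma(u)$ is small compared with the degree of $u$, then every earlier vertex is either close to $u$ or far from it, with nothing in between. Consequently $u$ and the vertices close to it make the same choice. Closeness is measured by the Jaccard distance, the ``correlation metric'' of~\cite{DMN23}. Propagation between similar neighbors appears in~\cite{CLM21,CRS25}, and a fixed ranking of centers in~\cite{DMN25}. We take from Cao, Roche and Su~\cite{CRS25} the use of random projection to compare neighborhoods.

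\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ls} and Theorem~\ref{thm:mpc} in Section~\ref{sec:mpc}.

\section{Preliminaries}\label{sec:prelim}

Let $N(u)=\{v: uv\in E\}$ and $d(u)=|N(u)|$. Because of the self-loops, $u\in N(u)$. We write $C(u)$ and $A(u)$ for the clusters of $u$ in clusterings $\calC$ and $\calA$. With $\sd$ denoting symmetric difference,
\[
\cost_\calC(u)=|N(u)\sd C(u)|.
\]
We often use the triangle inequality $|X\sd Z|\le|X\sd Y|+|Y\sd Z|$. Define
\[
D_{uv}=|N(u)\sd N(v)|
\qquad\text{and}\qquad
\sigma(u)=\frac1{d(u)}\sum_{v\in N(u)}\min\{D_{uv},\,d(u)\}.
\]

A norm is a function $f:\R^V_{\ge0}\to\R_{\ge0}$ with $f(x+y)\le f(x)+f(y)$ and $f(tx)=tf(x)$ for $t\ge0$. It is monotone if $x\le y$ implies $f(x)\le f(y)$, and symmetric if permuting the coordinates does not change its value.

The next two standard results are needed only in Section~\ref{sec:impl}.

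\begin{theorem}[\cite{Ach03}]\label{thm:jl}
For all constants $\eta\in(0,1)$ and $\gamma>0$ there is $k=O(\log n)$ with the following property. Fix $n$ points in $\R^n$, and let $R$ be a $k\times n$ matrix of independent uniform $\pm1$ entries. With probability at least $1-n^{-\gamma}$, every two of the points $x,y$ satisfy
\[
(1-\eta)\|x-y\|_2^2\le\tfrac1k\|Rx-Ry\|_2^2\le(1+\eta)\|x-y\|_2^2 .
\]
\end{theorem}

\begin{theorem}[\cite{GSZ11}]\label{thm:sort}
In the strictly sublinear MPC regime, sorting and prefix sums on $M\le n^{O(1)}$ records of $O(\log n)$ words each take $O(1)$ rounds and $\tilde O(M)$ total memory and work, with high probability.
\end{theorem}

\section{Simultaneous 9-Approximation for All Norms}\label{sec:ls}

\subsection{Algorithm}

The trimmed neighborhood of a vertex $u$ is
\[
S_u=\{v\in N(u): D_{uv}\le d(u)\}.
\]
Algorithm~\ref{alg:ls} maintains a clustering $\calA$ and modifies it by the following moves, discarding clusters that become empty.
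\begin{itemize}
\item \emph{Vertex move.} For $u\in V$ and $B\in\calA\cup\{\emptyset\}$, take $u$ out of its cluster and add it to $B$.
\item \emph{Cluster move.} For $u\in V$, take the vertices of $S_u$ out of their clusters and make $S_u$ a cluster.
\end{itemize}

\begin{algorithm}[ht]
\caption{Local search.\\ \textbf{Input}: Graph $G=(V,E)$.\\ \textbf{Output}: Clustering $\calA$.}
\label{alg:ls}
\begin{algorithmic}[1]
\State $\calA\gets\{\{u\}:u\in V\}$
\While{some move decreases the total number of disagreements of $\calA$}
\State apply that move to $\calA$
\EndWhile
\State \Return $\calA$
\end{algorithmic}
\end{algorithm}

The analysis consists of two lemmas.

\begin{lemma}\label{lem:upper}
The output $\calA$ of Algorithm~\ref{alg:ls} satisfies $\cost_\calA(u)\le3\sigma(u)$ for every $u\in V$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For every clustering $\calC$ and every monotone symmetric norm $f$, we have $f(\sigma)\le3f(\cost_\calC)$.
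\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm starts with at most $m$ disagreements, so it applies at most $m$ moves. Each is found by evaluating $O(n^2)$ candidates, so the running time is polynomial. For every $\calC$ and $f$, the lemmas give $f(\cost_\calA)\le3f(\sigma)\le9f(\cost_\calC)$.
\end{proof}

\subsection{Bounding the Cost of a Local Optimum}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix $u$, and write $a=\cost_\calA$, $S=S_u$ and $d=d(u)$. By the definitions of $\sigma$ and $S$,
\begin{equation}\label{eq:split}
d\,\sigma(u)=\sum_{v\in S}D_{uv}+d\,|N(u)\setminus S|.
\end{equation}

Moving $u$ to $B$ affects only the pairs containing $u$. Afterwards $|N(u)\sd(B\cup\{u\})|\le|N(u)\sd B|$ of them are in disagreement, where the inequality uses $u\in N(u)$. The move is not an improvement, so $a(u)\le|N(u)\sd B|$. Taking $B=\emptyset$ and $B=A(v)$ gives
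\begin{equation}\label{eq:vertex}
a(u)\le d
\qquad\text{and}\qquad
a(u)\le D_{uv}+a(v)\quad\text{for all }v\in V.
\end{equation}

Making $S$ a cluster affects only the pairs that meet $S$. At least $\frac12\sum_{v\in S}a(v)$ of them are in disagreement before the move, and at most $\sum_{v\in S}|N(v)\sd S|$ after it. This move is not an improvement either. Since $S\subseteq N(u)$, the triangle inequality and~\eqref{eq:split} give
\begin{equation}\label{eq:cluster}
\frac12\sum_{v\in S}a(v)\le\sum_{v\in S}|N(v)\sd S|
\le\sum_{v\in S}\bigl(D_{uv}+|N(u)\setminus S|\bigr)\le d\,\sigma(u).
\end{equation}

Now add up the second bound of~\eqref{eq:vertex} for each $v\in S$ and the first bound for each $v\in N(u)\setminus S$. By~\eqref{eq:split} and~\eqref{eq:cluster},
\[
d\,a(u)\le\sum_{v\in S}\bigl(D_{uv}+a(v)\bigr)+d\,|N(u)\setminus S|
=d\,\sigma(u)+\sum_{v\in S}a(v)\le3d\,\sigma(u).\qedhere
\]
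\end{proof}

\subsection{Bounding the Norm of \texorpdfstring{$\sigma$}{sigma}}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $c=\cost_\calC$, and let $\bar c(u)$ be the mean of $c$ over $C(u)$. The vector $\bar c$ is the average of $c\circ\pi$ over all permutations $\pi$ of $V$ that map each cluster to itself. As $f$ is convex and symmetric, $f(\bar c)\le f(c)$. It therefore suffices to prove that
\[
\sigma(u)\le2c(u)+\bar c(u)\qquad\text{for every }u\in V.
\]

Fix $u$, and write $C=C(u)$ and $d=d(u)$. Since $\sigma(u)\le d$, we may assume $\bar c(u)\le d$. Together with $|C|\le d+|C\setminus N(u)|$, this gives
\[
\sum_{v\in C}c(v)=|C|\,\bar c(u)\le d\,\bar c(u)+d\,|C\setminus N(u)|.
\]
In the sum defining $\sigma(u)$, bound each term with $v\notin C$ by $d$, and each term with $v\in C$ by $D_{uv}\le|N(u)\sd C|+|C\sd N(v)|=c(u)+c(v)$. We obtain
\begin{align*}
\sigma(u)&\le|N(u)\setminus C|+c(u)+\frac1d\sum_{v\in C}c(v)\\
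&\le|N(u)\setminus C|+c(u)+\bar c(u)+|C\setminus N(u)|=2c(u)+\bar c(u).\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An MPC Algorithm with Constantly Many Rounds}\label{sec:mpc}

To prove Theorem~\ref{thm:mpc} we keep Lemma~\ref{lem:lower} and replace the local search by a parallel procedure.

\subsection{Algorithm}

The procedure works with estimates $\tilde D_{uv}=\tilde D_{vu}$ that satisfy
\begin{equation}\label{eq:est}
D_{uv}\le\tilde D_{uv}\le1.05\,D_{uv}\qquad\text{for all }u,v\in V.
\end{equation}
Define $s(u)$ like $\sigma(u)$, with $\tilde D$ in place of $D$. Then $\sigma(u)\le s(u)\le1.05\,\sigma(u)$. Order the vertices by increasing $s$, breaking ties by ID. The word \emph{first} always refers to this order. Call $u$ and $v$ \emph{similar} if $3\tilde D_{uv}\le d(u)+d(v)$.

\paragraph{Algorithm Description.}
In Algorithm~\ref{alg:mpc}, every vertex $u$ chooses a center $p(u)$ in two steps. Vertices with the same center form a cluster, unless the center has a large value of $s$, in which case they all become singletons.

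\begin{algorithm}[ht]
\caption{Label propagation. Each line is executed for all $u\in V$ in parallel.\\ \textbf{Input}: Graph $G=(V,E)$ and access to the estimates $\tilde D$.\\ \textbf{Output}: Clustering $\calA$, whose clusters are the classes of equal labels.}
\label{alg:mpc}
\begin{algorithmic}[1]
\State $q(u)\gets$ the first vertex in $N(u)$ that is similar to $u$
\State $p(u)\gets$ the first vertex in $\{q(v):v\in N(u)\}$ that is similar to $u$
\State \textbf{if} $s(p(u))<d(p(u))/2$ \textbf{then} label $u$ with $(p(u),1)$ \textbf{else} label $u$ with $(u,0)$
\end{algorithmic}
\end{algorithm}

The vertex $u$ is eligible in Line~1, and $q(u)$ is eligible in Line~2. Hence both choices exist, and
\begin{equation}\label{eq:earlier}
s(p(u))\le s(u).
\end{equation}

\begin{lemma}\label{lem:mpcratio}
If~\eqref{eq:est} holds, the output $\calA$ of Algorithm~\ref{alg:mpc} satisfies $\cost_\calA(u)\le18\,s(u)$ for every $u\in V$.
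\end{lemma}

\begin{lemma}\label{lem:impl}
With high probability, Algorithm~\ref{alg:mpc} can be run on estimates satisfying~\eqref{eq:est} in $O(1)$ rounds of the strictly sublinear MPC model, with $\tilde O(m)$ total memory and work.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
Lemma~\ref{lem:impl} gives the resource bounds. By Lemmas~\ref{lem:mpcratio} and~\ref{lem:lower}, for every $\calC$ and $f$ we have $f(\cost_\calA)\le18\cdot1.05\cdot f(\sigma)\le56.7\,f(\cost_\calC)$.
\end{proof}

\subsection{Approximation Ratio}

Assume~\eqref{eq:est} throughout this subsection. The analysis uses the Jaccard distance
\[
J_{uv}=\frac{D_{uv}}{|N(u)\cup N(v)|}=1-\frac{|N(u)\cap N(v)|}{|N(u)\cup N(v)|}=\frac{2D_{uv}}{d(u)+d(v)+D_{uv}} .
\]
It is well known that $J$ satisfies the triangle inequality. Indeed, $J_{uv}$ is the probability that $N(u)$ and $N(v)$ have different minima under a uniformly random numbering of $V$ (see~\cite{Cha02}).

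\begin{claim}\label{clm:J}
The following hold for all $u,v\in V$.
\begin{enumerate}[label=(\alph*)]
\item\label{J:common} $|N(u)\cap N(v)|\ge(1-J_{uv})\,d(u)$.
\item\label{J:sum} $\sum_{z\in N(u)}J_{uz}\le s(u)$.
\item\label{J:similar} If $u$ and $v$ are similar, then $J_{uv}\le1/2$. If $J_{uv}\le0.47$, then they are similar.
\item\label{J:gap} If $s(v)\le s(u)$, then $(1-J_{uv})\,D_{uv}\le2s(u)$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $|N(u)\cup N(v)|\ge d(u)$, we get~\ref{J:common} and also $J_{uv}\le\min\{D_{uv},d(u)\}/d(u)$, which gives~\ref{J:sum}. For~\ref{J:similar}, use the last formula for $J_{uv}$. Similarity implies $3D_{uv}\le d(u)+d(v)$, that is, $J_{uv}\le1/2$. If $J_{uv}\le0.47$, then $3\tilde D_{uv}\le3.15\,D_{uv}\le3.15\cdot\frac{0.47}{1.53}\,(d(u)+d(v))\le d(u)+d(v)$. For~\ref{J:gap}, the triangle inequality and~\ref{J:sum} give
\[
(1-J_{uv})\,D_{uv}=|N(u)\cap N(v)|\cdot J_{uv}\le\sum_{z\in N(u)\cap N(v)}(J_{uz}+J_{vz})\le s(u)+s(v).\qedhere
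\]
\end{proof}

We bound the $+$edges and the $-$edges at a vertex $u$ in turn.

\begin{lemma}\label{lem:plus}
At most $12\,s(u)$ vertices $v\in N(u)$ have $p(v)\ne p(u)$.
\end{lemma}

\begin{proof}
We may assume $s(u)<d(u)/12$. Let $B=\{v\in V:J_{uv}\le1/4\}$, which contains $u$. By Claim~\ref{clm:J}\ref{J:sum}, $|N(u)\setminus B|\le4s(u)<d(u)/3$. So it suffices to show that $p$ is constant on $B$.

Let $w$ be the first vertex of $V$ with $J_{uw}\le3/4$. Then $s(w)\le s(u)$. Claim~\ref{clm:J}\ref{J:gap} and $D_{uw}\ge J_{uw}\,d(u)$ give $J_{uw}(1-J_{uw})<1/6$. As $t(1-t)>1/6$ for $t\in[0.22,0.75]$, it follows that $J_{uw}<0.22$.

Let $v\in B$. Then $J_{vw}\le0.47$, so $w$ is similar to $v$. Every vertex similar to $v$ is within distance $1/2+1/4$ of $u$, and so does not precede $w$. Thus $w$ is the first vertex of $V$ that is similar to $v$. As this holds for all of $B$, we have $q(z)=w$ for every $z\in B\cap N(w)$.

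By Claim~\ref{clm:J}\ref{J:common}, each of $N(v)$ and $N(w)$ misses at most a quarter of $N(u)$. The set $B$ misses less than a third. So some vertex $z$ lies in $N(v)\cap N(w)\cap B$. Hence $w=q(z)$ is eligible for $v$ in Line~2, and $p(v)=w$.
\end{proof}

\begin{lemma}\label{lem:minus}
Let $w=p(u)$, and suppose $s(w)<d(w)/2$. Then at most $6\,s(u)$ vertices $v\notin N(u)$ have $p(v)=w$.
\end{lemma}

\begin{proof}
We have $J_{uw}\le1/2$, and $s(w)\le s(u)$ by~\eqref{eq:earlier}. Claim~\ref{clm:J}\ref{J:gap} therefore gives $|N(w)\setminus N(u)|\le D_{uw}\le4s(u)$. It remains to show that $X=\{v\notin N(w):p(v)=w\}$ has at most $2s(u)$ elements.

Take $Y\subseteq X$ of size $\min\{|X|,d(w)\}$, and count the $+$edges between $Y$ and $N(w)$. Every $v\in Y$ is similar to $w$, so it has at least $d(w)/2$ neighbors in $N(w)$ by Claim~\ref{clm:J}\ref{J:common}. Every $z\in N(w)$ has at most $\min\{D_{wz},d(w)\}$ neighbors in $Y$, since $Y$ is disjoint from $N(w)$ and $|Y|\le d(w)$. Hence $|Y|\,d(w)/2\le d(w)\,\sigma(w)$, and so $|Y|\le2s(w)<d(w)$. This forces $Y=X$, and $|X|\le2s(w)\le2s(u)$.
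\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mpcratio}]
Let $w=p(u)$. If $s(w)<d(w)/2$, then $A(u)=\{v:p(v)=w\}$, and Lemmas~\ref{lem:plus} and~\ref{lem:minus} give $\cost_\calA(u)\le18\,s(u)$. Otherwise $u$ is a singleton. Since $J_{uw}\le1/2$, Claim~\ref{clm:J}\ref{J:common} gives $d(u)\le2d(w)$. By~\eqref{eq:earlier}, $\cost_\calA(u)\le d(u)\le4s(w)\le4s(u)$.
\end{proof}

\subsection{Running Time}\label{sec:impl}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
The squared Euclidean distance between the indicator vectors of $N(u)$ and $N(v)$ is $D_{uv}$. Apply Theorem~\ref{thm:jl} to these $n$ vectors with $\eta=1/50$. Explicitly, every vertex $z$ draws an independent uniform vector $r_z\in\{\pm1\}^k$, and we set
\[
y_u=\sum_{z\in N(u)}r_z,\qquad \tilde D_{uv}=\frac{\|y_u-y_v\|_2^2}{(1-\eta)k}.
\]
Since $51/49<1.05$, condition~\eqref{eq:est} holds with high probability. It then holds for all pairs at once, so the algorithm may choose adaptively which pairs to evaluate.

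Keep one record for each of the at most $2m$ ordered pairs $(u,v)$ with $v\in N(u)$. Sorting and prefix sums (Theorem~\ref{thm:sort}) provide two standard operations, each in $O(1)$ rounds and $\tilde O(m)$ memory and work. One copies $O(\log n)$ words of data from each vertex to all records that name it. The other takes, for each $u$, a sum or a minimum over the records $(u,\cdot)$.

A sum gives $d(u)$ and $y_u$. After these are copied to the records, each record computes $\tilde D_{uv}$, and another sum gives $s(u)$. After $s$ is copied, a minimum gives $q(u)$. Next, the record $(u,v)$ fetches $q(v)$, then fetches $d$, $s$ and $y$ at $q(v)$, and tests whether $q(v)$ is similar to $u$. A last minimum gives $p(u)$ and the label of $u$, which is copied to the edges at $u$. This is a constant number of operations in all.
\end{proof}

\end{document}
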